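\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fr}{\mathfrak}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\LCU}{\mathsf{LCU}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\mathbb X}
\newcommand{\bK}{\mathbb K}

\title{Nineteen cardinal characteristics of the continuum}
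\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a measurable cardinal we force that nineteen of the twenty non-dependent entries of the combined Cicho\'n--Blass diagram are pairwise different: the ten entries of Cicho\'n's diagram, $\fr m(2\text{-Knaster})$, $\fr p$, $\fr h$, $\fr g$, $\fr s$, $\fr e$, $\fr a$, $\fr r$ and $\fr u$. Only the independence number is left out. If $\fr a$ is left out as well, no large cardinal is needed.
\end{abstract}

\maketitle

\section{Introduction}

We use the notation of \cite{BJ,Bl10} for cardinal characteristics, and recall the ones that need the most attention here.

\begin{definition}
\begin{enumerate}[(1)]
\item A family $\mathcal G\subseteq[\omega]^{\aleph_0}$ is \emph{groupwise dense} if it is closed under almost subsets and contains, for each interval partition of $\omega$, a union of infinitely many of the intervals. The least number of groupwise dense families with empty intersection is $\fr g$. Using dense open families instead defines $\fr h$.
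\item $\fr u$ is the least size of a base of a free ultrafilter on $\omega$, and $\fr a$ is the least size of an infinite mad family.
\item A \emph{predictor} is a pair $(D,\psi)$ with $D\in[\omega]^{\aleph_0}$ and $\psi\colon\omega^{<\omega}\to\omega$. It \emph{predicts} $x\in\omega^\omega$ if $x(l)=\psi(x{\restriction}l)$ for almost all $l\in D$. The least size of a set of reals that no single predictor predicts is $\fr e$.
\item $\fr m_k$ is the Martin axiom number for $k$-Knaster posets, and $\fr m_\omega$ the one for posets with precaliber $\aleph_1$.
\end{enumerate}
\end{definition}

Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS3} set the goal of a model in which all entries of Cicho\'n's diagram and of Blass's diagram are different. Disregarding the two dependent entries of Cicho\'n's diagram, and counting the Martin axiom numbers once, this asks for twenty values.

The ten values of Cicho\'n's diagram were separated in \cite{GKS}, and without large cardinals in \cite{GKMS2}. Then $\fr m$, $\fr p$ and $\fr h$ were added in \cite{GKMS1}. With $\fr s$ and $\fr r$, the count reached fifteen in \cite{GKMS3}. In that model $\fr g=\fr h$, and $\fr e,\fr a,\fr u,\fr i$ are not computed. In a different model, Yamazoe \cite{Ya} added $\fr e$ to Cicho\'n's diagram. We separate everything except $\fr i$.

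\begin{mainthm}
Assume $\mathrm{GCH}$ and let $\kappa$ be measurable. To each characteristic $\fr x$ in the list
\begin{multline*}
\aleph_1<\fr m_2<\fr p<\fr h<\fr g<\fr s<\addN<\covN<\fr b<\fr e<\nonM\\
<\fr a<\covM<\fr d<\nonN<\cofN<\fr r<\fr u<\fr c
\end{multline*}
assign a regular cardinal $\lambda_{\fr x}$, increasing in this order, with $\lambda_{\fr g}=\lambda_{\fr h}^+<\kappa<\lambda_{\fr s}$. Then there is a forcing extension in which these cardinals are preserved, $\fr x=\lambda_{\fr x}$ for every $\fr x$ in the list, and $\fr m_\omega=\fr m_2$.

If $\kappa=\lambda_{\fr g}^{+3}$ instead, the same holds with $\fr a$ omitted. In particular, the other eighteen values are consistently different relative to $\mathrm{ZFC}$.
\end{mainthm}

We do not compute $\fr i$, so the twenty-value problem remains open.

As in \cite{GKMS3}, we build a symmetric ccc iteration and then intersect it with elementary submodels \cite{GKMS2}. Two of the inequalities need new methods.

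The first is $\fr r<\fr u$. Goldstern and Shelah \cite{GS} proved its consistency with $\fr c=\aleph_2$, by countable support. In \cite{GKMS3}, $\fr r$ is kept small by generics for all small filters, but such generics can also be assembled into a small ultrafilter base. We use a second kind of iterand, which diagonalizes an ultrafilter chosen with the help of a highly closed preparatory forcing. These iterands see only certain rows of a two-dimensional array of Cohen reals. Given a small ultrafilter base, we find two of its members that depend on different rows, and use automorphisms of the whole construction to make them almost disjoint. The idea of closing the family of iterands under automorphisms is taken from \cite{GKMS3}.

The second is $\fr h<\fr g$. We give a small forcing that adds no reals, lowers $\fr h$, and does not lower $\fr g$. It uses models as side conditions, in the manner of Todor\v cevi\'c \cite{To}.

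For $\fr a$ we use Shelah's ultrapowers of ccc posets \cite{Sh}. To keep $\fr b$ and $\fr e$ small we use the ultrafilter limits of \cite{GMS} and the closed ultrafilter limits of \cite{Ya}, in a form that survives ultrapowers. The lowering of $\fr p$ is as in \cite{GKMS1}.

\subsection*{Annotated contents}\ \smallskip

\noindent\textbf{\S\ref{sec:prel}} Parameters, codes for reals, ultrapowers, and the single forcings.\smallskip

\noindent\textbf{\S\ref{sec:it}} The iteration $P$, the preparatory forcing $\bX$, and a group acting on both.\smallskip

\noindent\textbf{\S\ref{sec:sym}} The symmetry arguments for $\fr s$, $\fr r$ and $\fr u$.\smallskip

\noindent\textbf{\S\ref{sec:pres}} Preservation of the other witnesses.\smallskip

\noindent\textbf{\S\ref{sec:hg}} A forcing that separates $\fr p$, $\fr h$ and $\fr g$ without adding reals.\smallskip

\noindent\textbf{\S\ref{sec:19}} Proof of the Main Theorem.\smallskip

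\noindent\textbf{\S\ref{sec:disc}} Open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Parameters}
Put $\lambda:=\lambda_{\fr a}$, $\lambda_{\fr m}:=\lambda_{\fr m_2}$, $\mu_n:=\lambda_{\fr c}^{+n}$ for $n\le13$, and $\nu:=\mu_4$. Let $\ell_n$ be the value assigned to the $n$-th characteristic of the following table.
\[\footnotesize\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccc}
0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\fr g&\fr s&\fr r&\fr u&\addN&\cofN&\covN&\nonN&\fr b&\fr d&\fr e&\nonM&\covM
\end{array}
\]
First add $\mu_{13}$ Cohen subsets of $\nu$, and call the resulting model $V$. In $V$, GCH holds below $\nu$, $2^\nu=\mu_{13}=\mu_{13}^{\mu_{11}}$, and $\mu_n^\kappa=\mu_n$ for all $n\leq 13$.

Fix a $\kappa$-complete free ultrafilter $\cU$ on $\kappa$. For the second part of the Main Theorem, let $\cU$ be principal. Freeness is used only for the lower bound on $\fr a$.

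\subsection{Codes and ultrapowers}
Let $P$ be a poset with generic filter $G$, and let $H\subseteq P$. An \emph{$H$-code} is a pair $x=(f,\langle p_n:n<\omega\rangle)$, where $f$ is a Borel function from $\mathcal P(\omega)$ into a Polish space and each $p_n$ is in $H$. Its \emph{value} is $f(\{n:p_n\in G\})$. We use the same letter for a code and its value. If $P$ is ccc, every name for a real is equivalent to a $P$-code. A map on $P$ acts on codes by acting on the $p_n$.

Given $P$-codes $x_\xi$ ($\xi<\kappa$), $\cU$-almost all of them have the same $f$. Taking classes of the conditions gives a code $[x_\xi]$ for the ultrapower $P^\kappa/\cU$, their \emph{average}. Every code for $P^\kappa/\cU$ is an average.

\begin{fact}[\cite{Sh}]\label{los}
If $P$ is ccc, then $P^\kappa/\cU$ is ccc and contains $P$ as a complete subposet. For a Borel property $\varphi$, we have $[p_\xi]\Vdash\varphi([x_\xi])$ iff $p_\xi\Vdash\varphi(x_\xi)$ for $\cU$-almost all $\xi$.
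\end{fact}

This is \L o\'s's theorem, together with the closure of the ultrapower of the universe under $\kappa$-sequences. In the same way it applies to names for subsets of an ordinal below $\kappa$.

\subsection{The single forcings}
Each poset below comes with countably many linked Borel subsets, called \emph{pieces}, whose union is dense.
\begin{itemize}
\item $\mathbb S_4$ is localization forcing. Conditions are pairs $(s,F)$ with $s\in\prod_{n<|s|}[\omega]^{\le n}$, $F\subseteq\omega^\omega$ and $|F|\le|s|$. A piece fixes $s$ and requires $2|F|\le|s|$.
\item $\mathbb S_6$ is random forcing with closed sets. A piece consists of the sets of relative measure ${>}\frac12$ in a fixed basic clopen set.
\item $\mathbb S_8$ is Hechler forcing. A piece fixes the stem.
\item $\mathbb S_{10}$ is prediction forcing \cite{BS}. Conditions are triples $(d,\psi,F)$, where $d\in2^{<\omega}$, $\psi$ is a finite partial function from $\{t\in\omega^{<|d|}:d(|t|)=1\}$ to $\omega$, and $F\subseteq\omega^\omega$ is finite with distinct restrictions to $|d|$. An extension $(d',\psi',F')$ extends each component and satisfies $\psi'(f{\restriction}l)=f(l)$ whenever $f\in F$, $l\ge|d|$ and $d'(l)=1$. A piece fixes $d$, $\psi$ and $\{f{\restriction}|d|:f\in F\}$.
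\item $\mathbb S_{11}$ is eventually different forcing. Conditions are pairs $(s,\varphi)$ with $s\in\omega^{<\omega}$ and $\varphi\colon\omega\to[\omega]^{\le k}$ for some $k$. New values of the stem must avoid $\varphi$. A piece fixes $s$ and $k$.
\end{itemize}
The pieces of the last three posets are centered. In a $P$-extension, $\mathbb S_k^H$ is the subposet of $\mathbb S_k$ consisting of values of $H$-codes. Its generic has the usual effect on all values of $H$-codes.

For a family $\mathcal F$ with the strong finite intersection property (sfip), the Mathias--Prikry forcing $\mathbb M(\mathcal F)$ consists of pairs $(s,F)$ with $s\in2^{<\omega}$ and $F\subseteq\mathcal F$ finite. New elements of the stem must belong to $\bigcap F$. The generic set is a pseudo-intersection of $\mathcal F$. It splits every ground model set $x$ such that $\mathcal F\cup\{x\}$ has the sfip.

Finally, $\mathbb G$ is the usual poset for adding a gap. A condition consists of a finite $F\subseteq\lambda_{\fr m}$, a number $n$, and disjoint sets $x_i,y_i\subseteq n$ for $i\in F$. An extension keeps the old bits and, for $i<j$ in $F$, puts each new element of $x_i$ into $x_j$ and each new element of $y_i$ into $y_j$. This poset is Knaster. It adds $\subseteq^*$-increasing sequences $\langle x_i\rangle$ and $\langle y_i\rangle$ with $x_i\cap y_i=\emptyset$.

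\section{The iteration}\label{sec:it}

\subsection{Tags, views and moves}
A \emph{tag} is a pair $(\gamma,s)$ with $\gamma<\nu$, $s\subseteq\mu_3$ and $1\le|s|\le2$. We call $\gamma$ its \emph{level}. Let $T$ be the set of tags.

\begin{definition}
For $A\subseteq\mu_3$ of size ${\le}\mu_1$, let $S_A:=\{(\gamma,s)\in T:s\cap A\ne\emptyset\}$. A \emph{view} is a subset of $T$ that differs finitely from some $S_A$. A \emph{support} is a set of at most $\mu_1$ views.
\end{definition}

In particular, singletons are views. Fix an abelian group $J$ of size $\nu$ in which every element has order at most $2$.

\begin{definition}
A \emph{move} is a symbol of one of the following forms.
\begin{enumerate}[(1)]
\item A \emph{swap} $\sw(u,v,t)$, where $u,v\in T$ (possibly equal) and $t\in2^\omega$ is eventually constant.
\item A \emph{shift} $\sh(F,X,j)$, where $X\subseteq F\subseteq T$ are finite and $j\in J$.
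\end{enumerate}
Let $\Gamma$ be the group freely generated by the moves as involutions, so $|\Gamma|=\nu$. A swap acts on tags, views and supports by transposing $u$ and $v$. A shift acts trivially on them.
\end{definition}

\subsection{The conditions}
By recursion on $\alpha\le\lambda$ we define, in $V$:
\begin{itemize}
\item a set $P_\alpha$ with an action of $\Gamma$, and a relation ``$\Sigma$ supports $p$'';
\item a poset $\bX_\alpha$, and an $\bX_\alpha$-name for a preorder on $P_\alpha$;
\item a family $\cD_\alpha$ of at most $\mu_{10}$ many $\bX_\alpha*P_\alpha$-names for free ultrafilters on $\omega$.
\end{itemize}
The families $\cD_\alpha$ are chosen in Lemma~\ref{frames}, and nothing before that depends on the choice. Note that the set $P_\alpha$ lies in $V$. Only its order depends on the preparatory forcing. We say that $\Sigma$ supports a code if it supports all conditions occurring in it.

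\smallskip
\emph{The first step.} $P_0$ is the finite support product of $\mathbb G$, of Cohen posets adding $c_\beta\in\omega^\omega$ for $\beta<\mu_{13}$, and of Cohen posets adding $\eta_u\in2^\omega$ for $u\in T$. We identify $\eta_u$ with a subset of $\omega$. The swap $\sw(u,v,t)$ replaces $(\eta_u,\eta_v)$ by $(\eta_v+t,\eta_u+t)$. Shifts act trivially. A support $\Sigma$ supports $p$ if $\{u\}\in\Sigma$ for every tag $u$ mentioned in $p$.

\smallskip
\emph{Successor steps.} Let $k\in\{4,6,8,10,11\}$. A \emph{$k$-memory} is a nonempty $\Gamma$-invariant set $H\subseteq P_\alpha$ of size ${\le}\mu_k$ which, in case $k\ge10$, also satisfies:
\begin{equation}\label{closed}
\parbox{.85\textwidth}{for each $\dot D\in\cD_\alpha$ and each $H$-code $x\subseteq\omega$, $\bX_\alpha$ forces that there is a countable $B\subseteq H$ with $\Vdash_{P_\alpha}(x\in\dot D\Leftrightarrow B\cap G\ne\emptyset)$.}
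\end{equation}
The \emph{coordinates} of stage $\alpha$ are all objects $z$ of the following four kinds. Each has a set of \emph{terms}. Codes are $P_\alpha$-codes, and $j$ ranges over $J$.
\begin{itemize}
\item[(K)] $z=(Z,\Sigma_z,j)$, where $Z$ is an array of codes describing a binary relation on an ordinal $\delta<\lambda_{\fr m}$, all supported by $\Sigma_z$. The terms are the ordinals below $\delta$.
\item[(F)] $z=(Z,\Sigma_z,j)$, where $Z$ is a set of at most $\mu_1$ codes for subsets of $\omega$, all supported by $\Sigma_z$. The terms are the pairs in $2^{<\omega}\times[Z]^{<\omega}$.
\item[(R)] $z=(H,S_z,j)$, where $H$ is a $4$-memory and $S_z$ is a view. Put $\Sigma_z:=\{S_z\}$. Let $Z_z$ be the set of $H$-codes for subsets of $\omega$ that have a support consisting of subsets of $S_z$. The terms are the pairs in $2^{<\omega}\times[Z_z]^{<\omega}$.
\item[(S)] $z=(k,H)$, where $H$ is a $k$-memory. A term is a pair consisting of a piece of $\mathbb S_k$ and an $H$-code.
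\end{itemize}
For the first three kinds we call $j=j(z)$ the \emph{index} of $z$. Let $Q_\alpha$ be the set of finite functions assigning terms to coordinates, and put
\[P_{\alpha+1}:=(P_\alpha\times Q_\alpha)^\kappa/\cU .\]
We identify $P_\alpha$ with $P_\alpha\times\{\emptyset\}$, and $P_\alpha\times Q_\alpha$ with the constant classes.

A move acts on coordinates and terms by acting on the codes, views and supports that occur in them. In addition:
\begin{equation}\label{shift}
\text{$\sh(F,X,j)$ adds $j$ to the index of $z$ if $S\cap F\notin\{\emptyset,X\}$ for some $S\in\Sigma_z$.}
\end{equation}
Coordinates of kind (S) are fixed by every move, although their terms need not be. The action on the ultrapower is pointwise.

A support $\Sigma$ supports $(p,q)\in P_\alpha\times Q_\alpha$ if it supports $p$ and all codes occurring in the terms of $q$, and includes $\Sigma_z$ for each $z\in\dom q$ not of kind (S). It supports $[p_\xi]$ if it supports $\cU$-almost all $p_\xi$. Inductively, $\Sigma$ supports $p$ iff $g\Sigma$ supports $gp$, so the action is well defined.

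\smallskip
\emph{Limit steps.} Take unions. Put $P:=P_\lambda$.

\subsection{The order}
A \emph{labeling} assigns an ordinal $\chi(z,x)<\nu$ to each coordinate $z$ of kind (R) and each $x\in Z_z$, so that $\chi(z,\cdot)$ is injective on each $\Gamma$-orbit. Let $\bX_\alpha$ be the poset of partial labelings of size ${<}\nu$ for the stages below $\alpha$, and let $\bX:=\bX_\lambda$. This poset is ${<}\nu$-closed and $\nu^+$-cc. As orbits have size ${\le}\nu$, it adds a total labeling $\chi$. The group acts by $(g\chi)(gz,gx)=\chi(z,x)$.

Fix in $V$ a well-order of the $\Gamma$-orbits of $P_\alpha$-codes. Comparing orbits first and labels second, $\chi$ well-orders each $Z_z$. In the $P_\alpha$-extension of $V[\chi]$, each coordinate $z$ of stage $\alpha$ determines an iterand, and each term denotes a condition in it.
\begin{itemize}
\item[(K)] The iterand is the relation given by $Z$, if that is a Knaster poset.
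\item[(F)] The iterand is $\mathbb M(Z)$, if the values of $Z$ have the sfip.
\item[(R)] Go through $Z_z$ in its well-order. Choose $x$ if it has the sfip together with the earlier choices, and choose $\omega\smallsetminus x$ otherwise. The iterand is $\mathbb M$ of the chosen family. In a term, $x$ stands for the side that was chosen.
\item[(S)] The iterand is $\mathbb S_k^H$. A term denotes the value of its code if that lies in its piece, and a fixed ground model element of the piece otherwise.
\end{itemize}
If the requirement in (K) or (F) fails, the iterand is trivial. Order $P_\alpha\times Q_\alpha$ as a dense subset of the iteration of $P_\alpha$ with the finite support product of all these iterands. Order $P_{\alpha+1}$ as the ultrapower.

The order of $P_\alpha$ depends only on the $\bX_\alpha$-part of $\chi$, since the rest of $\bX$ adds no sequences of length ${<}\nu$. We write $V':=V[\chi]$ and $V_\alpha:=V'[G\cap P_\alpha]$.

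\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item In $V'$, $P$ is ccc and each $P_\alpha$ is a complete subposet. In $V_\alpha$, the product of stage $\alpha$ is Knaster and $\lambda_{\fr m}$-Knaster.
\item $|P_\alpha|=\mu_{13}$. Each subset of $P_\alpha$ of size ${\le}\mu_k$ in $V'$ is contained in a $k$-memory.
\item The number of terms at a coordinate is at most $\mu_4$ for the kinds \textup{(K), (F), (R)}, and at most $\mu_k$ for $(k,H)$.
\item For $g\in\Gamma$, a Borel property $\varphi$ and codes $\bar x$, $(r,p)\in\bX*P$ forces $\varphi(\bar x)$ iff $(gr,gp)$ forces $\varphi(g\bar x)$.
\item Every code has a support.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each iterand is $\sigma$-linked, or Knaster of size ${<}\lambda_{\fr m}$. Use Fact~\ref{los} and the preservation of ccc in finite support iterations.

(b) The size follows from $\mu_{13}^{\mu_{11}}=\mu_{13}$. By the $\nu^+$-cc, the given set is covered by a set of size $\mu_k$ in $V$, and each instance of \eqref{closed} requires only $\nu$ many conditions. Close off in $\omega_1$ steps.

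(c) and (e) follow from $\mu_n^\kappa=\mu_n$.

(d) By induction on $\alpha$, $g$ is an isomorphism from $P_\alpha$ ordered according to $\chi$ onto $P_\alpha$ ordered according to $g\chi$. Indeed, the iterand at $gz$ computed from $g\chi$ and $gG$ equals the iterand at $z$ computed from $\chi$ and $G$. For kind (R) this holds because $g$ preserves orbits and transports labels.
\end{proof}

For each code $x$ fix a support $\Sigma(x)$, and a set $A(x)\subseteq\mu_3$ of size ${\le}\mu_1$ such that every view in $\Sigma(x)$ is contained in $S_{A(x)}$.

\section{Symmetry}\label{sec:sym}

\begin{lemma}\label{fix}
Let $F\subseteq T$ be finite and let $\Sigma$ be a support.
\begin{enumerate}[(a)]
\item If all views in $\Sigma$ are disjoint from $F$, then all shifts $\sh(F,X,j)$ and all swaps of tags in $F$ fix every condition and code supported by $\Sigma$.
\item If $X=\{u,w\}\subseteq F$ with $u\neq w$, and $S\cap F\in\{\emptyset,X\}$ for all $S\in\Sigma$, then the same holds for the moves $\sh(F,X,j)$ and $\sw(u,w,t)$.
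\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the stage. In both cases the moves fix each view in $\Sigma$. No $\{v\}$ with $v\in F$ belongs to $\Sigma$, which settles $P_0$. If $\Sigma_z\subseteq\Sigma$, then \eqref{shift} does not change the index of $z$, and the codes occurring in $z$ are fixed by induction. Memories are invariant. The ultrapower and limit steps are immediate.
\end{proof}

In particular, if all views in $\Sigma_z$ are disjoint from $F$, then the moves in (a) fix $z$ and all its terms.

\begin{lemma}\label{amalg}
Let $F\subseteq T$ be finite and $X_1,X_2\subseteq F$, where $X_1\ne X_2$ or $X_1=X_2=\emptyset$. For $i=1,2$ let $u_i,v_i\in F$ and $\varepsilon_i\in2$. Given $r\in\bX$ and $p\in P$, there are $j_i\in J$ and $t_i\in2^\omega$, with $t_i$ eventually equal to $\varepsilon_i$, such that the group elements $g_i:=\sh(F,X_i,j_i)\,\sw(u_i,v_i,t_i)$ satisfy:
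\begin{enumerate}[(a)]
\item $\bX$ forces that $g_1p$ and $g_2p$ are compatible.
\item If a coordinate $z$ occurs in both $g_1r$ and $g_2r$, then these agree at $z$. Hence $g_1r\cup g_2r\in\bX$.
\item If $z$ occurs in both $r$ and $g_ir$, then $S_z\cap F\in\{\emptyset,X_i\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $(j_1,j_2)$ \emph{avoids} $E\subseteq J$ if $j_1,j_2,j_1+j_2\notin E$. Suppose that $z_1,z_2$ are coordinates not of kind (S), that $g_1z_1=g_2z_2=z$, and that $(j_1,j_2)$ avoids $\{j(z_1)+j(z_2)\}$. Comparing indices shows that neither shift changed an index. By \eqref{shift}, each $S\in\Sigma_z$ has $S\cap F\in\{\emptyset,X_1\}\cap\{\emptyset,X_2\}=\{\emptyset\}$. So by Lemma~\ref{fix},
\begin{equation}\label{same}
z_1=z_2=z,\text{ and $g_1,g_2$ fix all terms at $z$.}
\end{equation}

We show by induction on $\alpha$ that for $p\in P_\alpha$ there are $t_1,t_2$ and a set $E\subseteq J$ of size ${\le}\kappa$ such that (a) holds whenever $(j_1,j_2)$ avoids $E$.

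For $p\in P_0$, extend $p$ to a condition $p'$ whose stems at the tags in $F$ have a common length $m$. Let $t_i{\restriction}m$ be the sum of the stems at $u_i$ and $v_i$, and continue $t_i$ with $\varepsilon_i$. Then $g_ip'=p'$, so $p'$ extends both $g_1p$ and $g_2p$.

For $(p,q)\in P_\alpha\times Q_\alpha$, take $t_1,t_2,E$ for $p$, and add to $E$ all sums of two indices from $\dom q$. At a common coordinate of $g_1q$ and $g_2q$, the two terms are equal by \eqref{same}, or they are of kind (S) and have the same piece. So $g_1q$ and $g_2q$ are forced to be compatible.

For $[p_\xi]$, $\cU$-almost all $p_\xi$ have the same $t_1,t_2$, and we take the union of their sets $E$. Limit steps are trivial.

Finally, choose $(j_1,j_2)$ avoiding $E$ and all sums of two indices occurring in $r$. This is possible because fewer than $\nu$ elements are excluded. Then (b) follows from \eqref{same}. In (c), the shift cannot have changed the index, so \eqref{shift} gives the claim.
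\end{proof}

Write $\eta^0:=\eta$ and $\eta^1:=\omega\smallsetminus\eta$.

\begin{theorem}\label{split}
If $x$ is a code for an infinite set and $\xi\in\mu_3\smallsetminus A(x)$, then $\bX*P$ forces that $\eta_{(0,\{\xi\})}$ splits $x$.
\end{theorem}
\begin{proof}
Let $u=(0,\{\xi\})$, and suppose that $(r,p)$ forces $x\subseteq^*\eta_u^e$. Apply Lemma~\ref{amalg} with $F=\{u\}$, $X_1=X_2=\emptyset$, $u_i=v_i=u$, $\varepsilon_1=0$ and $\varepsilon_2=1$. Both $g_i$ fix $x$, by Lemma~\ref{fix}(a). So a common extension of $g_1(r,p)$ and $g_2(r,p)$ forces $x\subseteq^*\eta_u^e\cap\eta_u^{1-e}$, which is absurd.
\end{proof}

The next theorem is the key to $\fr r<\fr u$. Call a view \emph{regular at $\gamma$} if it agrees with some $S_A$ on the tags of level $\gamma$.

\begin{theorem}\label{pair}
Let $\gamma<\nu$, and let $\xi,\zeta<\mu_3$ be distinct. Let $x,y$ be codes for infinite sets and let $r_0\in\bX$. Assume:
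\begin{enumerate}[(i)]
\item $\zeta\notin A(x)$ and $\xi\notin A(y)$;
\item all views in $\Sigma(x)\cup\Sigma(y)$ are regular at $\gamma$;
\item for each $(z,x')\in\dom r_0$, the code $x'$ has a support consisting of subsets of $S_z$ that are regular at $\gamma$;
\item $r_0$ forces that $\Vdash_P|x\cap y|=\aleph_0$.
\end{enumerate}
Then $r_0$ forces that $\Vdash_P$ ``$\eta_{(\gamma,\{\xi\})}$ splits $x$, or $\eta_{(\gamma,\{\zeta\})}$ splits $y$''.
\end{theorem}
\begin{proof}
Put $u=(\gamma,\{\xi\})$, $v=(\gamma,\{\zeta\})$ and $w=(\gamma,\{\xi,\zeta\})$. Let $F=\{u,v,w\}$, $X_1=\{u,w\}$ and $X_2=\{v,w\}$. A view that is regular at $\gamma$ meets $F$ in $\emptyset$, $X_1$, $X_2$ or $F$.

Suppose that $r\supseteq r_0$ and that $(r,p)$ forces $x\subseteq^*\eta_u^{e}$ and $y\subseteq^*\eta_v^{e'}$. Apply Lemma~\ref{amalg} with $(u_1,v_1,\varepsilon_1)=(u,w,e)$ and $(u_2,v_2,\varepsilon_2)=(v,w,1-e')$. By (i), no view in $\Sigma(x)$ contains $v$. So (ii) and Lemma~\ref{fix}(b) give $g_1x=x$. Likewise $g_2y=y$. Therefore
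\[g_1(r,p)\Vdash x\subseteq^*\eta_w\qquad\text{and}\qquad g_2(r,p)\Vdash y\subseteq^*\omega\smallsetminus\eta_w.\]

We claim that $r_0\cup g_1r\cup g_2r$ is a condition. Let $z$ occur in $r_0$ and in $g_ir$. By Lemma~\ref{amalg}(c), $S_z\cap F\in\{\emptyset,X_i\}$. By (iii) and Lemma~\ref{fix}(b), $g_i$ fixes $z$ and each code that $r_0$ labels at $z$. Since $r_0\subseteq r$, the part of $r_0$ at $z$ is contained in $g_ir$. Together with Lemma~\ref{amalg}(b), this proves the claim.

This condition forces that $g_1p$ and $g_2p$ have a common extension, and any common extension forces $x\cap y$ to be finite. This contradicts (iv).
\end{proof}

\section{Preservation}\label{sec:pres}

In this section we work in $V'$. For a Borel relation $R$ and a regular $\rho\le\mu_{13}$, let $\LCU(R,\rho)$ be the statement: for every code $y$, all sufficiently large $\beta<\rho$ satisfy $\Vdash_P\neg(c_\beta\mathrel Ry)$.

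\subsection{Measure and category}
We use the relations $R_1,R_2,R_4$ of \cite[\S1.1]{GKS}, reading $c_\beta$ as a Cohen real in the appropriate space. Their bounding and dominating numbers satisfy
\begin{gather*}
\fr b(R_1)=\addN,\quad\fr d(R_1)=\cofN,\quad\covN\le\fr b(R_2),\quad\fr d(R_2)\le\nonN,\\
\fr b(R_4)=\nonM,\quad\fr d(R_4)=\covM.
\end{gather*}
A ccc poset is \emph{$(R,\rho)$-good} if for every name $\dot y$ there is a nonempty set $\mathcal Y$ of fewer than $\rho$ reals such that $\Vdash\neg(x\mathrel R\dot y)$ for every ground model $x$ that is $R$-below no member of $\mathcal Y$.

\begin{fact}[\cite{JS,Ka,Br}; see {\cite[\S1.1]{GKS}}]\label{good}
Let $\rho$ be regular and uncountable, and let $R\in\{R_1,R_2,R_4\}$. Ccc posets of size ${<}\rho$ are $(R,\rho)$-good. So are $\sigma$-centered posets for $R_1$ and $R_2$, and subalgebras of the random algebra for $R_1$. Goodness is preserved by finite support iterations. If the Cohen reals $c_\beta$ are followed by an $(R,\rho)$-good poset, then $\LCU(R,\rho')$ holds for all regular $\rho'\in[\rho,\mu_{13}]$.
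\end{fact}

\begin{lemma}\label{lcu1}
$\LCU(R_1,\mu_n)$ holds for $n=5,6$, $\LCU(R_2,\mu_n)$ holds for $n=7,8$, and $\LCU(R_4,\mu_n)$ holds for $n=12,13$.
\end{lemma}
\begin{proof}
Regard $P$ as a finite support iteration whose iterands are the factors of the products and the quotients of the ultrapower steps. By Lemma~\ref{basic}(c) and Fact~\ref{good}, the factors are $(R_1,\mu_5)$-, $(R_2,\mu_7)$- and $(R_4,\mu_{12})$-good. The quotient of an ultrapower step is $(R,\kappa^+)$-good: for a real $[y_\xi]$, let $\mathcal Y$ be the set of values of the $y_\xi$ and apply Fact~\ref{los}.
\end{proof}

\subsection{Ultrafilter limits}
Finite functions $s_n$ form a \emph{$\Delta$-system with root $s$} if each $s_n$ extends $s$ and the sets $\dom s_n\smallsetminus\dom s$ are pairwise disjoint.

\begin{definition}
Let $i\in\{8,10\}$. An \emph{$i$-frame} for a poset $P'\supseteq P_0$ and a family $\cD$ of names for ultrafilters is a set $\Phi$ of pairs $(p,s)$ as follows. Here $p\in P'$, and $s$ (a \emph{shape} of $p$) is a finite partial function from a fixed set $I\supseteq\mu_{13}$ into a fixed set of size $\mu_i$, with $s(\beta)\in\omega^{<\omega}$ for $\beta<\mu_{13}$.
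\begin{enumerate}[(F1)]
\item Every $p\in P'$ has a shape.
\item Let $(p,s)\in\Phi$ and $\beta<\mu_{13}$, and let $t\in\omega^{<\omega}$ extend $s(\beta)$ if that is defined. Then some $p'\le p$ forces $t\subseteq c_\beta$ and has the shape obtained from $s$ by giving $\beta$ the value $t$.
\item Let $(p_n,s_n)\in\Phi$, where the $s_n$ form a $\Delta$-system with root $s$. Then there are $\dot D\in\cD$ and $p\in P'$ with $p\Vdash\{n:p_n\in G\}\in\dot D$. If $i=10$, we can also have $(p,s)\in\Phi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{frames}
The families $\cD_\alpha$ can be chosen so that $P_\alpha$ and $\cD_\alpha$ have an $8$-frame and a $10$-frame, for all $\alpha\le\lambda$.
\end{lemma}
\begin{proof}
We choose $\cD_\alpha$ in the $\bX_\alpha$-extension and fix names in $V$. The rest of $\bX$ adds no countable sequences, so it does not affect the frames.

\emph{The product step.} We pass from $P_\alpha$ to $P_\alpha\times Q_\alpha$. The same argument handles $P_0$, viewed as a product over the trivial forcing whose terms are the conditions of its factors.

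Define the $i$-shape of $q\in Q_\alpha$ on $\dom q$ as follows. At coordinates $(11,H)$, and also at $(10,H)$ when $i=8$, its value is the piece of the term. At all other coordinates its value is the term itself, which we identify with an ordinal below $\mu_i$. A shape of $(p,q)$ is the disjoint union of a shape of $p$ and the shape of $q$. Then (F1) and (F2) hold.

Work in $V_\alpha$, and let $D$ be the value of a name in $\cD_\alpha$. Let $\bar q=\langle q_n\rangle$ be a sequence in $Q_\alpha$, from $V$, whose $8$-shapes form a $\Delta$-system. We define a condition $\lim\bar q$ on the root. Where the terms are all equal, take their common value. Two cases remain.

At $(11,H)$ the conditions are $(s,\varphi_n)$, of width ${\le}k$. Their limit is $(s,\varphi)$, where $a\in\varphi(l)$ iff $\{n:a\in\varphi_n(l)\}\in D$. It lies in the same piece. If $(s',\varphi')$ extends the limit, then $s'$ avoids $\varphi_n$ on $[|s|,|s'|)$ for $D$-almost all $n$. Hence a condition that extends the limits of finitely many such sequences is, for $D$-almost all $n$, jointly compatible with their $n$-th members.

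At $(10,H)$ the conditions are $(d,\psi,\{f^n_t:t\in Y\})$ with $f^n_t{\restriction}|d|=t$. Call $t$ \emph{convergent} if $f_t^n(l)$ is constant on a set in $D$ for every $l$, and then let $f_t$ be the pointwise limit. Otherwise let $l_t$ be the first place where this fails. The limit is $(d^*,\psi,\{f_t:t\text{ convergent}\})$, where $d^*$ extends $d$ by zeros past all the $l_t$.

Let $(d',\psi',F')$ extend this limit. For $D$-almost all $n$, we have $f^n_t{\restriction}|d'|=f_t{\restriction}|d'|$ for convergent $t$, while for the other $t$ the number $f^n_t(l_t)$ exceeds all entries of the sequences in $\dom\psi'$. For these other $t$ we are free to set $\psi'(f_t^n{\restriction}l):=f^n_t(l)$ whenever $l\ge|d|$ and $d'(l)=1$. After extending $d'$ by zeros, we get a common extension with the $n$-th condition.

By \eqref{closed}, in both cases a single $H$-code is forced to give the limit. So $\lim\bar q$ belongs to the product.

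A \emph{guardrail} is a function $h$ that assigns a piece to each coordinate $(11,H)$, and an $\omega$-sequence of terms to every other coordinate. We say that $\bar q$ \emph{follows} $h$ if, for all $n$ and $z\in\dom q_n$, the term $q_n(z)$ has piece $h(z)$ or equals $h(z)(n)$, respectively. There are $\mu_{13}\le2^{\mu_{10}}$ coordinates, each with at most $\mu_{10}=\mu_{10}^{\aleph_0}$ possible values. By Engelking--Kar\l owicz \cite{EK}, there is a set of $\mu_{10}$ guardrails that contains an extension of every countable partial guardrail. Each $\bar q$ follows one of them.

Fix such an $h$. We claim that, after forcing with the product, the family
\[D\cup\big\{\{n:q_n\in G\}:\bar q\text{ follows }h\text{ and }\lim\bar q\in G\big\}\]
has the sfip. Let $q^*$ extend the limits of finitely many sequences that follow $h$. For large $n$, their $n$-th members meet $\dom q^*$ only in their roots. Outside $\dom q^*$, the $n$-th members have equal terms, or terms in the same centered piece. At a coordinate $(11,H)$ in $\dom q^*$, we have joint compatibility for $D$-almost all $n$, as shown above. At any other coordinate in $\dom q^*$, all sequences that have it in their root coincide there, so compatibility with a single sequence is enough. Thus $q^*$ and the $n$-th members have a common extension for $D$-almost all $n$, and the claim follows by density.

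Let $D^h$ be a free ultrafilter extending this family. The new set of names consists of the names for all the $D^h$.

For (F3), apply the old frame to the first components to get $\dot D$ and $p$. Choose $h$ followed by the second components $\bar q$. Then $(p,\lim\bar q)$ forces the required set into $\dot D^h$. If $i=10$, the terms on the root are constant except at coordinates $(11,H)$. There the limit is given by a term with the same piece, so the shape is the root.

\emph{The ultrapower step.} Take the ultrapowers of the frames, and the averages of $\kappa$-sequences of names. There are $\mu_{10}^\kappa=\mu_{10}$ such names, and the shapes take $\mu_i^\kappa=\mu_i$ values. Since $\cU$ is $\sigma$-complete, (F1)--(F3) transfer by \L o\'s's theorem.

\emph{The limit step.} Extend each earlier name to a $P_\alpha$-name for an ultrafilter. Add a new point $*$ to the union of the sets $I$. For $\beta<\alpha$, if $s$ is a shape of $p$ at stage $\beta$, let $s\cup\{(*,\beta)\}$ be a shape of $p$ at stage $\alpha$. All members of a $\Delta$-system then come from the same stage $\beta$, so (F3) is inherited.
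\end{proof}

\begin{lemma}\label{lcu2}
$\LCU(\le^*,\mu_n)$ holds for $n=9,10$. Moreover, $\LCU(R,\mu_{11})$ holds for the relation ``is predicted by''.
\end{lemma}
\begin{proof}
Suppose that for $\mu_9$ many $\beta$ some $p_\beta$ forces $c_\beta\le^*y$. We may assume that $p_\beta$ forces this from a fixed $m$ on. Use the $8$-frame. By (F2) and the $\Delta$-system lemma, we find $\beta_n$ ($n<\omega$) such that the shapes of the $p_{\beta_n}$ form a $\Delta$-system, $\beta_n$ is outside the root, and the value at $\beta_n$ is a fixed $t$ with $|t|\ge m$. Extend $p_{\beta_n}$ by (F2) to force $t^\frown n\subseteq c_{\beta_n}$. By (F3), some condition forces $y(|t|)\ge n$ for infinitely many $n$, which is absurd. So at most $\mu_8$ many $\beta$ are exceptional.

Now suppose that for $\mu_{11}$ many $\beta$ some $p_\beta$ forces that $(D,\psi)$ predicts $c_\beta$ from $m$ on. Choose $\beta_n$ and $t$ as before, using the $10$-frame, and let $s$ be the root. Fix $k\ge1$. By downward induction on $|\tau|$ we find, for $\tau\in\omega^{<k}$, a condition $q_\tau$ of shape $s$ that forces:
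\begin{quote}
$\psi$ predicts $t^\frown\tau$ correctly on $D\cap[|t|,|t|+|\tau|)$, and $D\cap[|t|+|\tau|,|t|+k)=\emptyset$.
\end{quote}
If $|\tau|=k-1$, apply (F3) to extensions of the $p_{\beta_n}$ that force $t^\frown\tau^\frown n\subseteq c_{\beta_n}$. Otherwise apply it to the conditions $q_{\tau^\frown n}$. In both cases infinitely many of these conditions are forced into $G$. As $\psi(t^\frown\tau)$ has only one value, $|t|+|\tau|\notin D$ is forced.

So for each $k$ there is a condition of shape $s$ that forces $D\cap[|t|,|t|+k)=\emptyset$. One more application of (F3) forces $D$ to be finite, a contradiction.
\end{proof}

\subsection{Cliques and the gap}

\begin{lemma}\label{clique}
Let $\rho\in\{\aleph_1,\lambda_{\fr m}\}$. If a graph on $\rho$ has no clique of size $\rho$ in $V_\alpha$, then it has none in $V_\lambda$.
\end{lemma}
\begin{proof}
We use induction on the stage. Product steps are $\rho$-Knaster, and ultrapower steps are covered by \L o\'s's theorem.

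Let $\beta$ be a limit, and let $p\in P_\beta$ force that $\dot Y$ is a clique of size $\rho$. For $i<\rho$ choose $p_i\le p$ forcing $\xi_i\in\dot Y$, where $\xi_i\ge i$. If $\rho$ many $p_i$ lie in one $P_{\beta'}$ with $\beta'<\beta$, then by ccc some generic for $P_{\beta'}$ contains $\rho$ many of them. This gives a clique at an earlier stage.

Otherwise $\operatorname{cf}\beta=\rho$. Take a continuous increasing cofinal sequence $\langle\beta_i\rangle$ with $\beta_0\geq\alpha$ and $p\in P_{\beta_0}$. For club many limit $i$, all $p_j$ with $j<i$ lie in $P_{\beta_i}$. For such $i$, choose a reduction $r_i\in P_{\beta_i}$ of $p_i$. By Fodor's lemma, $\rho$ many $r_i$ lie in one $P_{\beta'}$, and some generic $G'$ for $P_{\beta'}$ contains $\rho$ many of these.

Let $j<i$ be two such indices, both large. Any member of $G'$ below $r_j$ and $r_i$ has a common extension with $p_j$ in $P_{\beta_i}$, and that extension is compatible with $p_i$. So $p_j$ and $p_i$ are compatible in the quotient by $G'$. Again the $\xi_i$ form a clique at an earlier stage.
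\end{proof}

\begin{lemma}\label{gap}
In $V_\lambda$, no set $z$ satisfies $x_i\subseteq^*z$ and $|y_i\cap z|<\aleph_0$ for all $i<\lambda_{\fr m}$.
\end{lemma}
\begin{proof}
Such a $z$ gives an $m$ and a clique of size $\lambda_{\fr m}$ in the graph that joins $i$ and $j$ iff $(x_i\cap y_j)\cup(x_j\cap y_i)\subseteq m$. By Lemma~\ref{clique} it is enough to rule this out after forcing with $P_0$.

Take $\lambda_{\fr m}$ many conditions that force distinct ordinals into the clique. We may assume that their Cohen parts are pairwise compatible. We may also assume that their $\mathbb G$-parts have the same length $n\ge m$ and form a $\Delta$-system, that the root lies below the other indices, and that the chosen ordinals occur outside the root. Amalgamate two of the conditions. Put $n$ into $x_i$ for the non-root indices of the first, and into $y_j$ for those of the second. This extends both conditions and makes the two ordinals non-adjacent.
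\end{proof}

\section{Separating $\fr h$ from $\fr g$ without adding reals}\label{sec:hg}

Put $\mu:=\lambda_{\fr h}$ and $\theta:=\mu^+=\lambda_{\fr g}$. We work in $V'$, where GCH holds in this range.

\begin{definition}
A condition in $\mathbb Q$ is a pair $(\mathcal N,\mathcal F)$, where:
\begin{enumerate}[(i)]
\item $\mathcal N$ is an $\in$-chain of fewer than $\mu$ models $N\prec H(\theta^{++})$, each of size $\mu$, containing $\mu$ as a subset, and closed under ${<}\mu$-sequences;
\item $\mathcal F$ is a set of fewer than $\mu$ functions from $\theta$ to $\theta^+$.
\end{enumerate}
An extension enlarges both sets. Each new model $N$ must satisfy $f(N\cap\theta)\ne\sup(N\cap\theta^+)$ for all $f$ in the old $\mathcal F$.
\end{definition}

\begin{lemma}\label{Q}
$\mathbb Q$ is ${<}\mu$-closed and has size $\theta^{++}$. In the extension:
\begin{enumerate}[(a)]
\item every set of at most $\mu$ ordinals is covered by a set of size $\mu$ in $V'$;
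\item there is a partial function $\Xi$ from $\theta$ to $\theta^+$, with unbounded domain, that agrees with each function in $V'$ at fewer than $\mu$ places.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of a decreasing sequence of length ${<}\mu$ is a lower bound. The size follows from GCH.

Let $M$ be an elementary submodel of a large $H(\Theta)$, of size $\mu$, with $\mu\subseteq M$ and closed under ${<}\mu$-sequences. Assume $\mathbb Q\in M$ and $q=(\mathcal N,\mathcal F)\in M$, and put $N:=M\cap H(\theta^{++})$. Functions in $M$ have range bounded below $\sup(N\cap\theta^+)$, so $q':=(\mathcal N\cup\{N\},\mathcal F)$ extends $q$. We show that $q'$ is $M$-generic, which gives (a).

Let $D\in M$ be dense open, and let $q''=(\mathcal N'',\mathcal F'')\le q'$ be in $D$. Then $\mathcal N_0:=\mathcal N''\cap N$ belongs to $M$. For $\bar\delta\in\theta^{<\mu}$, consider the conditions in $D$ whose chain is $\mathcal N_0$ followed by models $N_i$ with $N_i\cap\theta=\delta_i$. Let $B(\bar\delta)$ be the set of the values $\sup(N_0\cap\theta^+)$ arising from these conditions.

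There are only $\theta$ many sequences $\bar\delta$. So those $B(\bar\delta)$ that are bounded in $\theta^+$ have a common bound, and there is one in $M$. For the sequence $\bar\delta$ given by $q''$ we have $\sup(N\cap\theta^+)\in B(\bar\delta)$, so this $B(\bar\delta)$ is unbounded.

By elementarity, $B(\bar\delta')$ is unbounded for some $\bar\delta'\in M$. Hence $M$ contains conditions $q_k\in D$ ($k<\mu$) of the above form for $\bar\delta'$, such that the values $\sup(N_i\cap\theta^+)$ are different for different $k$. Each pair $(f,\delta_i')$ with $f\in\mathcal F''$ conflicts with at most one $k$, so some $q_k$ has no conflict. The componentwise union of $q_k$ and $q''$ is then a condition that extends $q''$. It also extends $q_k$, because the functions of $q_k$ belong to $M$ and the added models include $N$ as a subset.

For (b), let $\Xi$ consist of the pairs $(N\cap\theta,\sup(N\cap\theta^+))$ for the models $N$ in the generic filter. Densely, we can add a model on top, and we can add any given $f$ to $\mathcal F$.
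\end{proof}

Let $\mathbb A:=2^{<\lambda_{\fr p}}$, ordered by end extension, and let $\bK:=\mathbb Q\times\mathbb A$, both computed in $V'$. By Lemma~\ref{Q}, $\bK$ preserves all cofinalities ${\le}\theta$ and ${>}\theta^{++}$.

Let $W$ be a ccc extension of $V'$, and let $W'$ be a $\bK$-generic extension of $W$. By Easton's lemma, $W'$ has no new sequences of ordinals of length ${<}\lambda_{\fr p}$. In particular it has no new reals.

\begin{theorem}\label{hg}
If $W\models\fr p=\fr h=\theta$ and $W\models\fr b>\theta^{++}$, then $W'\models\fr p=\lambda_{\fr p}$, $\fr h=\mu$ and $\fr g\ge\theta$.
\end{theorem}
\begin{proof}
\emph{$\fr g\ge\theta$.} Let $\dot{\mathcal G}_i$ ($i<\mu$) be $\bK$-names in $W$ for groupwise dense families. In $W$ we build a family $Z$ with the sfip, by a recursion of length ${<}\fr b$ through all pairs $(k,i)\in\bK\times\mu$. At each step, choose an interval partition such that every finite intersection of the sets chosen so far meets almost all intervals. Then choose $k'\le k$ and a union $x$ of infinitely many intervals with $k'\Vdash x\in\dot{\mathcal G}_i$, and add $x$ to $Z$.

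By genericity, $Z$ meets every $\mathcal G_i$. Choose one element of each $Z\cap\mathcal G_i$. By Lemma~\ref{Q}(a), and since $|\mathbb A|\le\mu$ and $W$ is a ccc extension, these elements lie in a subfamily of $Z$ of size $\mu$ in $W$. That subfamily has a pseudo-intersection, which belongs to all $\mathcal G_i$.

\emph{$\fr h\le\mu$.} In $W$, the base matrix theorem \cite{BPS} gives a refining sequence $\langle\mathcal A_\beta:\beta<\theta\rangle$ of mad families whose union is dense, such that each member of $\mathcal A_\beta$ almost contains $\fr c$ members of $\mathcal A_{\beta+1}$. Color $\mathcal A_{\beta+1}$ with $\theta^+$ colors so that all colors occur below each member of $\mathcal A_\beta$. For infinite $x$, let $f_x(\beta)$ be the color of the member of $\mathcal A_{\beta+1}$ that almost contains $x$, if there is one. By ccc, $f_x$ is covered by countably many functions from $V'$. So $|f_x\cap\Xi|<\mu$, and the open sets
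\[D_i:=\{x:\dom(f_x\cap\Xi)\text{ has order type}\ge i\}\qquad(i<\mu)\]
have empty intersection.

Each $D_i$ is dense. Given $x$, take $\beta$ and $a\in\mathcal A_\beta$ with $a\subseteq^*x$. The first $i$ points of $\Xi$ above $\beta$ form a sequence in $V'$. In $W$, descend from $a$ through members of the matrix that have the prescribed colors at these levels, using $\fr p>\mu$ at limits. A pseudo-intersection of this descending sequence is in $D_i$.

\emph{$\fr h\ge\mu$.} By Easton's lemma, $\fr p\ge\mu$ holds after forcing with $\mathbb Q$ over $W$. There, consider fewer than $\mu$ many $\mathbb A$-names $\dot D$ for dense open sets. For each of them and each $t\in\mathbb A$, the set $\{x:\exists t'\le t\ (t'\Vdash x\in\dot D)\}$ is dense open. There are fewer than $\mu$ such sets. Any $x$ in their intersection is forced into every $\dot D$.

\emph{$\fr p=\lambda_{\fr p}$.} There are no new families of reals of size ${<}\lambda_{\fr p}$, so $\fr p\ge\lambda_{\fr p}$. In $W$, choose infinite sets $a_t$ ($t\in\mathbb A$) that are $\subseteq^*$-decreasing along branches, with $a_{t^\frown0}\cap a_{t^\frown1}=\emptyset$. The sets along the generic branch have no pseudo-intersection, because one would define that branch in $W$.
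\end{proof}

\section{19 values}\label{sec:19}

\subsection{The submodels}
Work in $V'$ and fix a large regular $\Theta$. For $n=12,11,\dots,0$ choose a sequence $\langle N^n_\beta:\beta<\ell_n\rangle$ of elementary submodels of $H(\Theta)$, with a fixed well-order as a predicate, such that:
\begin{itemize}
\item $|N^n_\beta|=\mu_n$, $\mu_n\subseteq N^n_\beta$, and $N^n_\beta$ is closed under $\kappa$-sequences;
\item $N^n_\beta$ contains $\langle N^n_{\beta'}:\beta'<\beta\rangle$ and the sequences chosen for all $n'>n$;
\item $N^n_\beta$ contains $\chi$, all objects constructed so far, and an initial segment of $V$ large enough to compute the forcing relations used above.
\end{itemize}
Put $N^n:=\bigcup_\beta N^n_\beta$ and $N^*:=\bigcap_nN^n$. Then $N^*$ is elementary, has size $\lambda_{\fr c}$, includes $\lambda_{\fr c}$, and is closed under ${<}\lambda_{\fr g}$-sequences. So $P^*:=P\cap N^*$ is a complete subposet of $P$.

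Let $G$ be $P$-generic over the $\bK$-extension of $V'$. Put $W:=V'[G\cap P^*]$, and let $W'$ be the corresponding $\bK$-extension of $W$. The model $W'$ is our final model. The reals of $W$ and of $W'$ are exactly the values of the codes in $N^*$. The cardinals $\lambda_{\fr x}$ remain regular in $W'$.

Put $\delta^n_\beta:=N^n_\beta\cap\mu_{n+1}$, an ordinal below $\mu_{n+1}$. It lies in $N^{n'}$ for $n'>n$ because $\mu_{n+1}\subseteq N^{n'}$, and for $n'\le n$ because $N^n_\beta\in N^{n'}$. Hence
\begin{equation}\label{cofinal}
\langle\delta^n_\beta:\beta<\ell_n\rangle\text{ is increasing and cofinal in }N^*\cap\mu_{n+1}.
\end{equation}

\begin{lemma}\label{cover}
Let $1\le k<n\le13$, and let $Z\in N^*$ have size ${\le}\mu_n$. There is a family $\mathcal C\subseteq N^*$ of at most $\max(\ell_k,\dots,\ell_{n-1})$ subsets of $Z$, each of size ${\le}\mu_k$, such that the following holds in $W$ and in $W'$. If $\mathcal Y\subseteq N^*$ consists of fewer than $\min(\ell_k,\dots,\ell_{n-1})$ subsets of $Z$ of size ${\le}\mu_k$, then $\bigcup\mathcal Y$ is contained in a member of $\mathcal C$.
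\end{lemma}
\begin{proof}
For $n=k+1$, take a surjection $f\colon\mu_{k+1}\to Z$ in $N^*$, and use the sets $f[\delta^k_\beta]$. For $Y\in\mathcal Y$, the least preimages of the elements of $Y$ are bounded by an ordinal in $N^*\cap\mu_{k+1}$. Now apply \eqref{cofinal}. The general case follows by iterating this step.
\end{proof}

Apply the lemma with $n=13$ to each $P_\alpha$, $\alpha<\lambda$. We obtain a family $\mathcal C_k\subseteq N^*$ of at most $\max(\lambda,\ell_k,\dots,\ell_{12})$ pairs $(\alpha,Z)$, with $Z\subseteq P_\alpha$ and $|Z|\le\mu_k$, such that
\begin{equation}\label{Ck}
\parbox{.85\textwidth}{any fewer than $\min(\lambda,\ell_k,\dots,\ell_{12})$ codes from $N^*$ are $Z$-codes for a single $(\alpha,Z)\in\mathcal C_k$.}
\end{equation}

\subsection{Proof of the Main Theorem}\ \smallskip

\textbf{Cicho\'n's diagram and $\fr e$.} This step is valid in both $W$ and $W'$.

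Let $k\in\{4,6,8,10,11\}$. For each $(\alpha,Z)\in\mathcal C_k$, choose a $k$-memory $H\supseteq Z$ of stage $\alpha$ in $N^*$. The generic real at the coordinate $(k,H)$ has a code in $N^*$. By \eqref{Ck}, these reals show
\begin{gather*}
\addN\ge\ell_4,\quad\cofN\le\ell_5,\quad\covN\ge\ell_6,\quad\nonN\le\ell_7,\\
\fr b\ge\ell_8,\quad\fr d\le\ell_9,\quad\fr e\ge\ell_{10},\quad\nonM\ge\ell_{11},\quad\covM\le\ell_{12}.
\end{gather*}

Conversely, suppose $\LCU(R,\mu_{n+1})$. For a code $y\in N^*$, the bound given by this property can be found in $N^*$. By \eqref{cofinal}, $\neg(c_{\delta^n_\beta}\mathrel Ry)$ holds for all large $\beta<\ell_n$. Hence $\fr b(R)\le\ell_n\le\fr d(R)$. Lemmas~\ref{lcu1} and~\ref{lcu2} now give the reverse of all nine inequalities.

\smallskip
\textbf{$\fr s$ and $\fr r$.} For a code $x\in N^*$ for an infinite set, $A(x)\in N^*$ has size ${\le}\mu_1$. So for $n=1,2$, Theorem~\ref{split} shows that $\eta_{(0,\{\delta^n_\beta\})}$ splits $x$ for all large $\beta<\ell_n$. This gives $\fr s\le\ell_1$ and $\fr r\ge\ell_2$.

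Let $\mathcal C$ be given by Lemma~\ref{cover} for $Z=\mu_3$, $k=1$ and $n=3$. For $(\alpha,Z)\in\mathcal C_4$ and $A\in\mathcal C$, choose a $4$-memory $H\supseteq Z$ in $N^*$, and consider the coordinate $z=(H,S_A,0)$ of kind (R). There are at most $\ell_2$ such coordinates. Given fewer than $\ell_1$ codes $x\in N^*$, we can choose $z$ so that all of them are $H$-codes and satisfy $A(x)\subseteq A$. Then they all belong to $Z_z$, and none of them splits the generic set at $z$. Hence $\fr s\ge\ell_1$ and $\fr r\le\ell_2$.

\smallskip
\textbf{$\fr u\le\ell_3$.} In $V'$, recursively choose $P_\alpha$-names $\dot{\mathcal V}_\alpha$ for an increasing sequence of free ultrafilters on $\omega$, as follows. For each $Z\subseteq P_\alpha$ of size ${\le}\mu_1$, choose a coordinate of kind (F) whose family lists, for every $Z$-code $x$, whichever of $x$ and $\omega\smallsetminus x$ is in $\dot{\mathcal V}_\alpha$. Let $y_{\alpha,Z}$ be its generic set. By genericity for the product, these sets have the sfip together with $\dot{\mathcal V}_\alpha$. Put them all into $\dot{\mathcal V}_{\alpha+1}$.

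We may take this construction in $N^*$. By \eqref{Ck}, the sets $y_{\alpha,Z}$ for $(\alpha,Z)\in\mathcal C_1$ generate a free ultrafilter in $W'$. There are at most $\ell_3$ of them.

\smallskip
\textbf{$\fr u\ge\ell_3$.} Suppose that $W'$ has an ultrafilter base of size ${<}\ell_3$. Viewing $W'$ as a $P^*$-extension of the $\bK$-extension of $V'$, represent the base by a set $B\subseteq N^*$ of fewer than $\ell_3$ codes. By replacing their values with $\omega$ when a suitable condition is not in $G$, we arrange that any two of them are forced to have infinite intersection. This statement also holds in $V'$, because $\bK$ is $\sigma$-closed.

Choose $\beta$ with $B\subseteq N^3_\beta$, and let $\gamma:=\delta^3_\beta$. Every view in $N^3_\beta$ differs from some $S_A$ only at levels below $\gamma$, so it is regular at $\gamma$.

For each $\xi\in N^*\cap\mu_3$, choose $b_\xi\in B$ that is not split by $\eta_{(\gamma,\{\xi\})}$. Since $\ell_1<\ell_2$, there is a $\beta_2<\ell_2$ such that $b_{\delta^1_{\beta'}}\in N^2_{\beta_2}$ for all $\beta'<\ell_1$. Put $\xi:=\delta^2_{\beta_2}$. Next choose $\beta_1<\ell_1$ with $b_\xi\in N^1_{\beta_1}$, and put $\zeta:=\delta^1_{\beta_1}$. Then $\zeta<\xi$, $A(b_\xi)\subseteq N^1_{\beta_1}$ and $A(b_\zeta)\subseteq N^2_{\beta_2}$. Hence
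\[\zeta\notin A(b_\xi)\qquad\text{and}\qquad\xi\notin A(b_\zeta).\]

By elementarity, $N^3_\beta$ contains a condition $r_0\subseteq\chi$ that forces $\Vdash_P|b_\xi\cap b_\zeta|=\aleph_0$. As $|r_0|\le\mu_3$, we have $r_0\subseteq N^3_\beta$. So the supports required in Theorem~\ref{pair}(ii) and (iii) can be found in $N^3_\beta$, and their views are regular at $\gamma$. That theorem contradicts the choice of $b_\xi$ and $b_\zeta$.

\smallskip
\textbf{$\fr a=\lambda$.} For $\alpha<\lambda$, let $a_\alpha$ be the generic set at a coordinate of stage $\alpha$ and kind (F) for the family $\{\omega\smallsetminus a_\beta:\beta<\alpha\}$. Choose these coordinates in $N^*$. By genericity, this family has the sfip, and $a_\alpha$ has infinite intersection with every set in $V_\alpha$ that is not almost covered by finitely many earlier $a_\beta$. So $\{a_\alpha:\alpha<\lambda\}$ is mad in $W'$.

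Conversely, work in the $\bK$-extension of $V'$. Suppose $p\in P^*$ forces that the codes $x_i\in N^*$, $i<\rho<\lambda$, enumerate a mad family without repetition. Then $\rho\ge\fr b>\kappa$. Choose $\alpha<\lambda$ such that $p\in P_\alpha$ and all $x_i$ are $P_\alpha$-codes.

Since $|\bK|<\kappa$ and $\ell_0<\kappa$, there is a sequence $\langle x_{i_\xi}:\xi<\kappa\rangle$ in $V'$, with distinct $i_\xi$, whose members lie in a single $N^0_\beta$. For $n\ge1$, $N^n$ is closed under $\kappa$-sequences. So this sequence is in $N^*$, and so is its average $x$, which is a $P_{\alpha+1}$-code. For each $i$, $p$ forces that $x_i\cap x_{i_\xi}$ is finite for all but at most one $\xi$. As $\cU$ is free, Fact~\ref{los} shows that $p$ forces $x$ to be infinite and almost disjoint from every $x_i$. This is a contradiction.

\smallskip
\textbf{$\fr c$, $\fr p$, $\fr h$ and $\fr g$.} There are $\lambda_{\fr c}$ codes in $N^*$, and they include the $c_\beta$ for $\beta<\lambda_{\fr c}$. So $\fr c=\lambda_{\fr c}$.

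In $W$, a family of fewer than $\lambda_{\fr g}$ sets is given by a set of codes that belongs to $N^*$. A coordinate of kind (F) in $N^*$ therefore shows $W\models\fr p\ge\lambda_{\fr g}$.

To see that $\fr g\le\lambda_{\fr g}$ in $W$ and in $W'$, we use Blass's argument \cite{Bl89}. Let $Y_\beta$ be the set of reals with a code in $N^0_\beta\cap N^*$. These sets increase with $\beta<\ell_0$, exhaust the reals, and are closed under ground model Borel operations. Moreover $c_{\delta^0_\beta}\notin Y_\beta$, because by ccc a code can equal $c_\delta$ for only countably many $\delta$. Put
\[\mathcal G_\beta:=\{x:\text{no infinite }y\in Y_\beta\text{ satisfies }y\subseteq^*x\}.\]
These families have empty intersection. Given an interval partition in $Y_{\beta'}$ with $\beta'\ge\beta$, take a real outside $Y_{\beta'}$, and let $x$ be the union of the intervals whose numbers code its initial segments. Any infinite $y\subseteq^*x$ computes this real from the partition, so $x\in\mathcal G_\beta$. Thus each $\mathcal G_\beta$ is groupwise dense.

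So $W\models\fr p=\fr h=\fr g=\lambda_{\fr g}$. Theorem~\ref{hg} now gives $\fr p=\lambda_{\fr p}$, $\fr h=\lambda_{\fr h}$ and $\fr g=\lambda_{\fr g}$ in $W'$.

\smallskip
\textbf{The Knaster numbers.} The models $W'$, $W$ and $N^*[G]$ have the same subsets of any ordinal below $\lambda_{\fr m}$. Let $Q$ be a Knaster poset on such an ordinal in $W'$, together with fewer than $\lambda_{\fr m}$ dense sets. They lie in some $V_\alpha$. By elementarity, $Q$ is Knaster in $V_\lambda$. By Lemma~\ref{clique} it is then Knaster in $V_\alpha$. A coordinate of kind (K) in $N^*$ provides the required filter. By the usual reduction to small posets, $\fr m_2\ge\lambda_{\fr m}$.

For the converse, consider the poset of pairs $(s,F)$, where $s\in2^{<\omega}$, $F\subseteq\lambda_{\fr m}$ is finite, and $x_i\cap y_j\subseteq|s|$ for all $i,j\in F$. New bits of $s$ must be $1$ on $\bigcup_{i\in F}x_i$ and $0$ on $\bigcup_{i\in F}y_i$. By Lemma~\ref{gap}, there are $\lambda_{\fr m}$ dense sets that no filter meets.

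This poset has precaliber $\aleph_1$. Indeed, given $\aleph_1$ conditions, choose $j$ above all their indices. Uncountably many of them have the same $s$, the same $m$ with $x_i\smallsetminus m\subseteq x_j$ and $y_i\smallsetminus m\subseteq y_j$ for all $i\in F$, and the same traces of $\bigcup_{i\in F}x_i$ and $\bigcup_{i\in F}y_i$ on $m$. These conditions are centered. Hence $\fr m_2\le\fr m_\omega\le\lambda_{\fr m}$.

\smallskip
This proves the first part of the Main Theorem. If $\kappa=\lambda_{\fr g}^{+3}$ and $\cU$ is principal, all steps apply except the lower bound for $\fr a$. This proves the second part.\qed

\section{Discussions}\label{sec:disc}

One entry of the combined diagram remains.

\begin{question}
Can $\fr i$ be given a twentieth value?
\end{question}

Theorem~\ref{pair} uses only that two given sets have infinite intersection. So it does not distinguish an ultrafilter base from a centered family of Boolean combinations of an independent family. Separating $\fr i$ from $\fr u$ will need an argument that does.

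\begin{question}
Is the measurable cardinal needed to give $\fr a$ a value of its own?
\end{question}

\begin{question}
Can the gap between $\fr h$ and $\fr g$ in the Main Theorem be arbitrary?
\end{question}

The equality $\lambda_{\fr g}=\lambda_{\fr h}^+$ is used only in Section~\ref{sec:hg}. Finally, as in \cite{GKMS3}, we force with products of all conjugates of a small poset. We therefore control the Knaster numbers, but not the Martin axiom number for all ccc posets.

\end{document}
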